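\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\CC}{\mathbf C}
\newcommand{\TT}{\mathbf T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Torsion of symmetric algebras of linearly presented ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

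\begin{document}

\begin{abstract}
Let $I\subset K[x_1,\dots,x_n]$ be a linearly presented ideal that is of linear
type on the punctured spectrum. Eisenbud and Ulrich conjectured that $I$ is of
fiber type, and that the maximal ideal $\mm$ annihilates the torsion of $\Sym(I)$
when $I$ has a linear resolution. We settle both statements for every $n$ and in
every characteristic: the first is true exactly for $n\leq 3$, and the second
exactly for $n\leq 4$. We also prove that the $\mm$-primary ideals with $p$ linear
steps in their resolution are all of fiber type if and only if $n\leq 2p+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\dots,x_n]$ be standard graded over an infinite field $K$, with
homogeneous maximal ideal $\mm$, and let $I\neq 0$ be an ideal generated by forms
of one degree $d$. The \emph{Rees algebra} $\Rees(I)=\bigoplus_{e\geq 0}I^e$ is
the bigraded coordinate ring of the graph of the rational map given by $I_d$. It
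is a quotient of the symmetric algebra $\Sym(I)$, whose equations can be read from
a presentation of $I$. The remaining equations are recorded by the modules
\[
 \A_e(I)=\ker\big(\Sym_e(I)\longrightarrow I^e\big).
\]
Here $\A_e(I)$ is the torsion submodule of $\Sym_e(I)$, and its elements of degree
$ed+r$ give the equations of bidegree $(r,e)$.

The equations with $r=0$ are those of the algebra $K[I_d]$. The ideal $I$ is of
\emph{fiber type} if no others are needed, that is, if $\A_e(I)$ is generated in
degree $ed$ for all $e$. It is of \emph{linear type on the punctured spectrum} if
every $\A_e(I)$ has finite length. The latter condition holds for $\mm$-primary
ideals, and for ideals that define local complete intersections in
$\mathbb P^{n-1}$. The following is stated in \cite[Conjecture 1.6]{EHU}.
(We use the numbering of the arXiv version of that paper.)

\begin{conj}[Eisenbud and Ulrich]\label{conj}
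Let $I$ be generated in degree $d$, linearly presented, and of linear type on the
punctured spectrum. Then:
\begin{itemize}
\item[(A)] $\A_e(I)$ is generated in degree $ed$ for all $e$.
\item[(B)] If $I$ has a linear resolution, then $\mm\A_e(I)=0$ for all $e$.
\end{itemize}
\end{conj}

Several cases are known. Both statements follow for perfect ideals of height two
from the work of Morey and Ulrich \cite{MU}. Kustin, Polini and Ulrich \cite{KPU1}
proved (A) for Gorenstein ideals of height three. Eisenbud, Huneke and Ulrich
\cite[Section 9]{EHU} showed that $\A_e(I)$ is concentrated in degree $ed$ when
$I$ is $\mm$-primary and its resolution is linear for $\lceil n/2\rceil$ steps,
and that this number of steps cannot be lowered for $n=3$. The companion
conjecture of \cite{EHU}, which predicts when $I^e=\mm^{ed}$, was recently proved
in characteristic zero by Yang \cite{Yang}. It concerns the image of $\Sym_e(I)$
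in $S$, whereas Conjecture \ref{conj} concerns the kernel and, as far as we know,
has remained open.

\medskip

We prove the following:
\begin{itemize}
\item[(i)] Statement (A) is true for $n\leq 3$ and false for every $n\geq 4$.
It fails for $\mm$-primary ideals and, in characteristic zero, for the ideals of
some smooth irreducible curves in $\mathbb P^3$.
\item[(ii)] Statement (B) is true for $n\leq 4$ and false for every $n\geq 5$.
\item[(iii)] Let $p\geq 1$. All $\mm$-primary ideals whose resolutions are linear
for $p$ steps are of fiber type if and only if $n\leq 2p+1$. Their torsion is
always annihilated by $\mm$ if and only if $n\leq 2p$.
\end{itemize}
The last ``if'' is the theorem of \cite{EHU} just quoted. Each failure occurs for
$e=2$ and is unbounded with $n$ fixed: the generators of $\A_2(I)$ can lie
arbitrarily far above $2d$, respectively no fixed power of $\mm$ annihilates
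$\A_2(I)$.

\medskip

Our method comes from Kumar's work on the Koszul property of diagonal subalgebras
\cite{Kumar}, which builds on that of Caviglia and Conca \cite{CC}. There an
unknown resolution is replaced by an explicit complex that is not exact, and its
homology is computed and entered into the degree estimates; see
\cite[Lemma 2.7 and Theorem 3.1]{Kumar}. We do this for $\Sym_e(I)$, using
complexes that are linear. All torsion above degree $ed$ then comes from the
homology, and this gives lower bounds as well as upper bounds. As in \cite{Kumar},
we also pass from an ideal $J$ to the ideal generated by one component $J_d$.
This makes syzygies linear, but it does not remove torsion of high degree.

In Section 2, we set up these tools. In Section 3, we treat $\mm$-primary ideals
and prove (iii), see Theorem \ref{primary}. As a consequence, the square of a
linearly presented $\mm$-primary ideal need not be linearly presented, which
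answers a question raised after \cite[Conjecture 1.5]{EHU}. In Section 4, we allow
ideals of any dimension and complete the proofs of (i) and (ii), see Theorems
\ref{thmB} and \ref{thmA}.

\section{Preliminaries and approximating complexes}

For a finitely generated graded $S$-module $M$, put
\[
 t_i(M)=\sup\{j:\Tor_i^S(M,K)_j\neq 0\}.
\]
For any graded module we write $M_{\geq c}=\bigoplus_{j\geq c}M_j$. The notation
$\A_e(J)$ is used for all homogeneous ideals $J$. If $J$ is of linear type on the
punctured spectrum, then $\A_e(J)=H^0_\mm(\Sym_e(J))$. We refer to \cite{BH} for
standard facts on local cohomology, the Hilbert--Burch theorem and the acyclicity
lemma.

\begin{defn}
An ideal $I$ generated in degree $d$ is \emph{linear for $p$ steps} if
$t_i(I)\leq d+i$ for all $i\leq p$. Thus $p=1$ means linearly presented, and
$p=\infty$ means that $I$ has a linear resolution.
\end{defn}

The next lemma will be used in all three main theorems.

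\begin{lem}[Technical Lemma]\label{tech}
Let $\CC:\cdots\to C_1\to C_0\to 0$ be a complex of finitely generated graded free
$S$-modules, with $C_i$ generated in degree $c+i$. Put $H_i=H_i(\CC)$. There are
graded submodules
\[
 H^0_\mm(H_0)=N_1\supseteq N_2\supseteq\dots\supseteq N_n
\]
with the following properties.
\begin{itemize}
\item[(a)] $N_n$ is concentrated in degree $c$.
\item[(b)] For $1\leq i<n$, the module $N_i/N_{i+1}$ is a subquotient of
$H^{i+1}_\mm(H_i)$.
\item[(c)] If $1\leq i<n$ and $H^{j+2}_\mm(H_j)=0$ for all $j>i$, then
$N_i/N_{i+1}$ is a quotient of $H^{i+1}_\mm(H_i)_{\geq c}$. For $i=1$ these two
modules are then isomorphic.
\end{itemize}
\end{lem}

\begin{proof}
Tensor $\CC$ with the \v Cech complex on $x_1,\dots,x_n$. A free module has local
cohomology only in position $n$, so the $k$-th cohomology $\mathbb H^k$ of the
total complex is a subquotient of $H^n_\mm(C_{n-k})$. Since $H^n_\mm(S)$ vanishes
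in degrees $>-n$, we obtain
\begin{equation}\label{abut}
 (\mathbb H^k)_j=0\quad\text{for } j>c-k.
\end{equation}
There is a spectral sequence
\[
 E_2^{q,-i}=H^q_\mm(H_i)\Longrightarrow\mathbb H^{q-i},\qquad
 d_s:E_s^{q,-i}\longrightarrow E_s^{q+s,-i-s+1}.
\]
No nonzero differential enters the position $(0,0)$, so the modules
$N_i=E_{i+1}^{0,0}$ form a descending chain. They live in degrees $\geq c$, as
$H_0$ does. We have $N_n=E_\infty^{0,0}$, and (a) follows from \eqref{abut}.
The module $N_i/N_{i+1}$ is the image of
\[
 d_{i+1}:E_{i+1}^{0,0}\longrightarrow E_{i+1}^{i+1,-i},
\]
which gives (b).

The differentials leaving $(i+1,-i)$ take values in subquotients of the modules
$H_\mm^{j+2}(H_j)$ with $j>i$. Under the hypothesis of (c) they all vanish. Hence
$E_{i+1}^{i+1,-i}$ is a quotient of $H^{i+1}_\mm(H_i)$, equal to it if $i=1$, and
the cokernel of the displayed map is $E_\infty^{i+1,-i}$. This cokernel is a
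subquotient of $\mathbb H^1$, so it vanishes in degrees $\geq c$ by \eqref{abut}.
\end{proof}

\begin{rem}
Lemma \ref{tech} is a local cohomology counterpart of \cite[Lemma 2.7]{Kumar}.
The spectral sequence is standard. Bounding regularity with non-exact complexes
goes back to Gruson, Lazarsfeld and Peskine \cite{GLP}, and such complexes are
used to bound the generator degrees of $H^0_\mm$ in \cite{KPU2}. Those arguments
require homology of small dimension. Part (c) will let us handle homology of large
dimension.
\end{rem}

\begin{lem}\label{top}
Let $q\geq 1$ and let $M$ be a finitely generated graded module with
$\dim M\leq q$. Then $H^q_\mm(M)_{\geq c}$ is generated in degree $c$, for every
$c$.
\end{lem}

\begin{proof}
We may factor out $H^0_\mm(M)$ and choose a linear form $\ell$ that is a
nonzerodivisor on $M$. Then $H^q_\mm(M/\ell M)=0$, so multiplication by $\ell$ is
surjective on $H^q_\mm(M)$.
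\end{proof}

We next compare the torsion of an ideal with that of its truncation. The assertion
on linearity in (a) is the truncation principle of \cite[Proposition 1.7]{EHU}.

\begin{lem}\label{trunc}
Let $1\leq p\leq\infty$ and $d\geq 1$.
\begin{itemize}
\item[(a)] If $t_i(J)\leq d+i$ for all $i\leq p$, then $J_{\geq d}$ is generated
in degree $d$ and is linear for $p$ steps. Moreover $\A_e(J_{\geq d})$ maps onto
$\A_e(J)_{\geq ed}$.
\item[(b)] Let $I$ be generated in degree $d$ and linear for $p$ steps. Put
$I'=(I,y)_{\geq d}\subset S[y]$. Then $I'$ is linear for $p$ steps, and $\A_e(I')$
maps onto $\A_e(I)$. If $I$ defines a local complete intersection in projective
space, then so does $I'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The module $J/J_{\geq d}$ vanishes in degrees $\geq d$, so
$t_{i+1}(J/J_{\geq d})\leq d+i$. The long exact sequence of $\Tor$ gives the first
claim. An element of $\Sym_e(J)$ of degree $\geq ed$ is a sum of terms
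$w\cdot g_1\cdots g_e$, where $w$ is a monomial and $g_i\in J$ has degree at most
$d$. We can distribute $w$ among the factors so that each has degree at least $d$.
Thus $\Sym_e(J_{\geq d})\to\Sym_e(J)_{\geq ed}$ is surjective. It commutes with the
maps to $S$, so it is surjective on their kernels.

(b) Let $J=(I,y)$. A resolution of $S[y]/J$ is the tensor product of a resolution
of $S/I$ with the Koszul complex on $y$. Hence (a) applies to $J$. The inclusion
$I\subset J$ is a section of the map $J\to I$ that sets $y=0$, so $\A_e(J)$ maps
onto $\A_e(I)$. Finally, $I'$ defines the same scheme as $I$, placed in a
hyperplane.
\end{proof}

Our complexes for $\Sym_e(I)$ come from Tate's construction \cite{Tate}; compare
also Weyman \cite{Weyman}.

\begin{defn}
Let $\FF:0\to F_3\to F_2\to F_1\to F_0\to 0$ be a complex of finite free modules
over a ring $R$. Put
\[
 \TT(\FF)=\Sym(F_0)\otimes\Lambda(F_1)\otimes\Gamma(F_2)\otimes\Lambda(F_3),
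\]
where $\Gamma$ denotes the divided power algebra, and $F_i$ has homological degree
$i$ and weight one. The differential is the derivation that extends the
differential $\partial$ of $\FF$ and satisfies
$\partial(v^{(k)})=\partial(v)v^{(k-1)}$ for $v\in F_2$. We write $\TT^e(\FF)$ for
the subcomplex of weight $e$.
\end{defn}

This construction is functorial, commutes with localization, and turns direct sums
into tensor products. One has $H_0(\TT^e(\FF))=\Sym_e(H_0(\FF))$. If each $F_i$ is
generated in degree $d+i$, then $\TT^e(\FF)$ satisfies the hypothesis of Lemma
\ref{tech} with $c=ed$.

\begin{prop}\label{homology}
Let $\FF$ be the minimal graded free resolution of a nonzero ideal $I$ of
projective dimension at most three.
\begin{itemize}
\item[(a)] Let $\pp$ be a prime such that $I_\pp$ is generated by at most two
elements. Then $H_i(\TT(\FF))_\pp=0$ for $1\leq i\leq 3$, and for all $i\geq 1$ if
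$F_3=0$.
\item[(b)] Suppose that $I$ defines a local complete intersection of codimension
three in $\mathbb P^{n-1}$, with ideal sheaf $\mathcal I$. Then the sheaf
associated to $H_1(\TT^2(\FF))$ is $\Lambda^3(\mathcal I/\mathcal I^2)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R=S_\pp$. The complex $\FF_\pp$ is the direct sum of the minimal resolution
$\GG$ of $I_\pp$ and of trivial complexes $R\xrightarrow{1}R$. If a trivial
complex lies in positions $(1,0)$ or $(2,1)$, then $\TT$ turns it into the sum of
$R$ and a contractible complex. In positions $(3,2)$ there is one further summand,
the part of weight at least two, which lies in homological degrees $\geq 4$.
Therefore the projection $\FF_\pp\to\GG$ induces isomorphisms
\begin{equation}\label{local}
 H_i(\TT(\FF))_\pp\cong H_i(\TT(\GG))
\end{equation}
for $i\leq 3$, and for all $i$ if $F_3=0$.

(a) As $R$ is factorial, $\GG$ is either $R$ or $0\to R\to R^2$. So $\TT(\GG)$ is
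a polynomial ring over $R$, or the Koszul complex on one nonzero element of such a
ring. Both are acyclic.

(b) Let $\epsilon:F_0\to I$ be the augmentation. Choose a homogeneous map
$\mu:\Lambda^2F_0\to F_1$ with $\partial\mu(a\wedge b)=\epsilon(a)b-\epsilon(b)a$.
The element
\[
 a\,\mu(b\wedge c)+b\,\mu(c\wedge a)+c\,\mu(a\wedge b)
\]
is a cycle and is alternating in $a,b,c$. It defines a map
$\theta:\Lambda^3F_0\to H_1(\TT^2(\FF))$ of degree zero. Two choices of $\mu$
differ by a map into $\partial F_2$, and $F_0\cdot\partial F_2$ consists of
boundaries. Hence $\theta$ does not depend on $\mu$. For the same reason it is
compatible with maps of resolutions, and so with \eqref{local}.

Let $\pp\neq\mm$ be a homogeneous prime containing $I$. Then $\GG$ comes from the
Koszul complex on a regular sequence $g_1,g_2,g_3$. Choose bases $y_i$ of $G_0$,
$w_i$ of $G_1$ and $v$ of $G_2$ such that, for cyclic permutations $(i,j,k)$ of
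$(1,2,3)$,
\[
 \partial w_i=h_i=g_jy_k-g_ky_j,\qquad \partial v=z=\sum g_iw_i.
\]
The ideal $(h_1,h_2,h_3)\subset R[y_1,y_2,y_3]$ defines the Rees algebra of the
regular sequence, so it has grade two. By the Hilbert--Burch theorem, the
$1$-cycles of $\TT(\GG)$ are freely generated over $R[y_1,y_2,y_3]$ by $z$ and
$z'=\sum y_iw_i$. The boundaries are generated by $z$ and by the elements
\[
 h_jw_k-h_kw_j=y_iz-g_iz'.
\]
Thus $H_1(\TT^2(\GG))$ is free over $R/(g_1,g_2,g_3)$ on the class of $z'$, which
is $\theta(y_1\wedge y_2\wedge y_3)$. It follows that $\theta_\pp$ is surjective
and has the same kernel as $(\Lambda^3F_0)_\pp\to\Lambda^3(I/I^2)_\pp$. At primes
not containing $I$ both targets vanish, by (a). This proves (b).
\end{proof}

\section{Sharp bounds for primary ideals}

Let $I$ be $\mm$-primary and linear for $p$ steps. By \cite{EHU}, its torsion is
concentrated in the lowest possible degree when $n\leq 2p$. In this section we
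show that fiber type survives for exactly one more value of $n$, while
annihilation by $\mm$ is lost immediately.

\begin{thm}\label{primary}
Let $p,r\geq 1$. In the following statements $I$ denotes an $\mm$-primary ideal
that is generated in one degree $d$ and is linear for $p$ steps.
\begin{itemize}
\item[(a)] If $n\leq 2p+1$, then every $I$ is of fiber type.
\item[(b)] If $n\geq 2p+1$, then there is an $I$ with $\mm^r\A_2(I)\neq 0$.
\item[(c)] If $n\geq 2p+2$, then there is an $I$ such that $\A_2(I)$ has a minimal
generator of degree $2d+r$.
\end{itemize}
\end{thm}

The examples in (b) and (c) come from one construction. Let $n\geq 3$ and
$1\leq b\leq a\leq 2b$. Take forms $f_1,f_2,f_3$ of degree $b$ and forms
$\mathbf u=u_1,\dots,u_{n-2}$ of degree $a$ such that
\begin{equation}\label{regseq}
 f_i,f_j,\mathbf u\ \text{ is a regular sequence whenever } i\neq j.
\end{equation}
Put
\[
 J=(f_1f_2,\ f_1f_3,\ f_2f_3,\ \mathbf u),\qquad B=S/(f_1,f_2,\mathbf u).
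\]
A prime containing $J$ contains two of the $f_i$, so $J$ is $\mm$-primary.

\begin{prop}\label{construction}
Let $d=2b+p(a-1)$ and $I=J_{\geq d}$. Then $I$ is generated in degree $d$ and is
linear for $p$ steps, and there is a surjection
\[
 \A_2(I)\longrightarrow \big[(0:_Bf_3)(-4b)\big]_{\geq 2d}.
\]
\end{prop}

\begin{proof}
Let $P=K[X_1,X_2,X_3,U_1,\dots,U_{n-2}]$, with $\deg X_i=b$ and $\deg U_j=a$. Map
$P$ to $S$ by $X_i\mapsto f_i$ and $U_j\mapsto u_j$, and put
\[
 \fa=(X_1X_2,\ X_1X_3,\ X_2X_3,\ U_1,\dots,U_{n-2}).
\]
Call a graded $P$-module $M$ \emph{good} if $\Tor_i^P(M,S)=0$ for all $i>0$. By
\eqref{regseq} the three quotient rings $K[X_i]$ of $P$ are good. The rings
$P/\fa$ and $K[X_i,X_j]/(X_iX_j)$ have finite filtrations whose factors are shifts
of these, so they are good too.

It follows that $\fa\otimes_PS=J$, and that the resolution of $P/\fa$ gives a
resolution of $S/J$ after tensoring with $S$. The former is the tensor product of
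\[
 0\to P(-3b)^2\to P(-2b)^3\to P
\]
with the Koszul complex on the $U_j$. Its shifts in position $i+1$ are among
$(i+1)a$, $2b+ia$ and $3b+(i-1)a$. As $b\leq a\leq 2b$, we get
\[
 t_i(J)\leq 2b+ia\leq d+i\qquad\text{for } i\leq p.
\]
By Lemma \ref{trunc}(a), it remains to map $\A_2(J)$ onto $(0:_Bf_3)(-4b)$.

The monomials in $\fa$ but not in $\fa^2$ are the following: $X_1X_2X_3$; the
monomials $X_i^kX_j$ with $i\neq j$ and $k\geq 1$; and the products of one $U_j$
with a monomial outside $\fa$. The first spans a submodule $K(-3b)$ of
$\fa/\fa^2$, and the quotient by this submodule is
\[
 \bigoplus_{i<j}\frac{K[X_i,X_j]}{(X_iX_j)}(-2b)\ \oplus\ (P/\fa)(-a)^{n-2}.
\]
Hence the quotient of $P/\fa^2$ by $K(-3b)$ is good. Therefore
\[
 \Tor_1^P(P/\fa^2,S)\cong\Tor_1^P(K,S)(-3b)\cong(0:_Bf_3)(-4b).
\]
For the last step, note that $\Tor_1^P(K,S)$ is the first Koszul homology of
$f_1,f_2,\mathbf u,f_3$, and use \eqref{regseq}.

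Finally, $\Sym_2(J)=\Sym_2(\fa)\otimes_PS$ maps onto $\fa^2\otimes_PS$, compatibly
with the maps to $S$. So $\A_2(J)$ maps onto
$\ker(\fa^2\otimes_PS\to S)=\Tor_1^P(P/\fa^2,S)$.
\end{proof}

By duality, generators of $(0:_Bf_3)$ of high degree correspond to socle elements
of $B/f_3B$ of low degree. The next lemma supplies such elements.

\begin{lem}\label{socle}
Let $q\geq 2$, $r\geq 1$ and $S=K[x,y,z_1,\dots,z_q]$. There are pairwise coprime
forms $f_1,f_2,f_3$ of degree $q+2r$ such that $S/(f_1,f_2,f_3)$ has a nonzero
socle element of degree $2q+3r-2$.
\end{lem}

\begin{proof}
Put
\[
 g_1=x^{q+r}z_1^r,\qquad g_2=y^{q+r}z_1^r,\qquad
 g_3=(xy)^r\sum_{j=1}^qx^{j-1}y^{q-j}z_j,
\]
and let $s=(xy)^{q+r-1}z_1^r$. Then $xs\in(g_1)$ and $ys\in(g_2)$. In the product
$x^{q-i}y^{i-1}z_1^rg_3$, the term with $j=i$ is $z_is$, the terms with $j>i$ are
multiples of $g_1$, and those with $j<i$ are multiples of $g_2$. Thus
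$\mm s\subset(g_1,g_2,g_3)$.

Suppose that $s=c_1g_1+c_2g_2+c_3g_3$. Taking components, we may assume that $c_3$
has degree $r-1$ in the variables $z_j$. Since $z_1^r$ divides $c_3g_3$ and $z_1$
does not divide $g_3$, we get $c_3=0$. Then $(xy)^{q+r-1}\in(x^{q+r},y^{q+r})$,
which is false. So $s$ gives a nonzero socle element of the required degree.

The same ideal is generated by
\[
 f_1=g_1+g_2,\qquad f_2=g_2+g_3,\qquad f_3=g_1+g_2+g_3.
\]
As $(f_1,f_3)=(f_1,g_3)$ and $(f_2,f_3)=(g_1,f_2)$, we must show that none of the
pairs $(f_1,f_2)$, $(f_1,g_3)$, $(g_1,f_2)$ has a common irreducible factor $\pi$.
Looking at the first member, we see that either $\pi=z_1$ or $\pi\in K[x,y]$, up
to a scalar. The second member is not divisible by $z_1$, and its coefficient of
$z_2$ is a monomial in $x,y$. Hence $\pi$ is $x$ or $y$. But neither divides
$f_1$, while $y\nmid g_1$ and $x\nmid f_2$.
\end{proof}

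\begin{rem}
For $r=0$, the forms $g_1,g_2,g_3$ belong to McCullough's family of ideals with
large projective dimension \cite{McC}. Our monomial factors raise the generator
degree by $2r$ and the socle degree by only $3r$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{primary}]
(a) Let $\FF'$ be the part $0\to F_p\to\dots\to F_0\to 0$ of the minimal resolution
of $I$. Its homology modules are $I$ in position $0$ and
$Z=\ker(F_p\to F_{p-1})$ in position $p$. If $n\leq p+1$ then $Z=0$. Otherwise $Z$
has depth at least $p+2$, since it is a $(p+2)$-nd syzygy of $S/I$. In both cases
$H^{p+1}_\mm(Z)=0$.

Apply Lemma \ref{tech} to $\CC=(\FF')^{\otimes e}$ with $c=ed$. Here
$H_0=I^{\otimes e}$, and $N_1=\ker(I^{\otimes e}\to I^e)$ maps onto $\A_e(I)$. So
it suffices to show that $N_1$ is generated in degree $ed$.

At a prime $\pp\neq\mm$ one has $I_\pp=S_\pp$, and $\FF'_\pp$ splits. By the
K\"unneth formula, $H_i$ has finite length unless $p$ divides $i$, and the natural
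maps
\[
 H_p\longleftarrow\big(Z\otimes I^{\otimes(e-1)}\big)^{\oplus e}
 \longrightarrow Z^{\oplus e}
\]
have kernels and cokernels of finite length. As $p+1\geq 2$, it follows that
$H^{p+1}_\mm(H_p)=0$. Thus $H^{i+1}_\mm(H_i)=0$ for $1\leq i<2p$.

If $n\leq 2p$, then $N_1=N_n$ is concentrated in degree $ed$, which is the result
of \cite{EHU}. If $n=2p+1$, then $N_1=N_{n-1}$. By Lemma \ref{tech}(c), the module
$N_{n-1}/N_n$ is a quotient of $H^n_\mm(H_{n-1})_{\geq ed}$, so it is generated in
degree $ed$ by Lemma \ref{top}. The same holds for $N_n$, and hence for $N_1$.

(b) By Lemma \ref{trunc}(b) we may assume that $n=2p+1$. Take $a=b=r+1$ and
\[
 f_1=x_1^b,\qquad f_2=x_2^b,\qquad f_3=x_1^b+x_2^b,\qquad u_j=x_{j+2}^b
\]
in Proposition \ref{construction}. Then $(0:_Bf_3)=B$ and $2d=4b+2pr$. The cyclic
module $B(-4b)$ is generated in degree $4b\leq 2d$, and it is nonzero in degree
$4b+nr=2d+r$. So $\mm^r$ does not annihilate $[B(-4b)]_{\geq 2d}$, which is a
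quotient of $\A_2(I)$.

(c) By Lemma \ref{trunc}(b) we may assume that $n=2p+2$. Take $f_1,f_2,f_3$ from
Lemma \ref{socle} with $q=2p$, and put
\[
 b=2p+2r,\qquad \sigma=4p+3r-2,\qquad a=\sigma+1.
\]
Then $b\leq a\leq 2b$. Let $u_1,\dots,u_{2p}$ be the $a$-th powers of general
linear forms. Since the $f_i$ are pairwise coprime, \eqref{regseq} holds. Since
$a>\sigma$, the socle element of degree $\sigma$ remains nonzero in $B/f_3B$.

The ring $B$ is Artinian Gorenstein with socle degree $\tau=2(b-1)+2p(a-1)$, so
\[
 (0:_Bf_3)\cong\Hom_K(B/f_3B,K)(-\tau).
\]
This module therefore has a minimal generator of degree $\tau-\sigma$. With
$d=2b+p(a-1)$, we have
\[
 4b+\tau-\sigma=2d+2b-2-\sigma=2d+r.
\]
Thus $[(0:_Bf_3)(-4b)]_{\geq 2d}$ has a minimal generator of degree $2d+r$. By
Proposition \ref{construction}, so does $\A_2(I)$.
\end{proof}

If $n\leq 2p+1$, then $I^2=\mm^{2d}$ by \cite[Theorem 1.3]{EHU}. One more variable
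is enough to destroy even the linear presentation of $I^2$.

\begin{cor}
Let $n\geq 2p+2$ and $r\geq 2$. There is an $\mm$-primary ideal $I$, generated in
one degree $d$ and linear for $p$ steps, with $t_1(I^2)\geq 2d+r$.
\end{cor}

\begin{proof}
Take $I$ as in Theorem \ref{primary}(c). In the exact sequence
\[
 \Tor_1^S(I^2,K)\longrightarrow\A_2(I)\otimes K\longrightarrow\Sym_2(I)\otimes K,
\]
the middle term is nonzero in degree $2d+r$, and the last term is zero there.
\end{proof}

With more variables there is a monomial counterexample to (A), valid over any
field.

\begin{ex}
Let $S=K[x_i,y_i,z_i:1\leq i\leq 4]$. Let $J$ be generated by the squares of the
twelve variables, the four squarefree cubics in the $x_i$, and
\[
 m_1=x_1x_2y_1z_1,\quad m_2=x_3x_4y_2z_2,\quad
 m_3=x_1x_3y_3z_3,\quad m_4=x_2x_4y_4z_4.
\]
The least common multiple of two distinct $m_i$ is divisible by one of the cubics,
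so their syzygy is a combination of their syzygies with that cubic. Every other
pair of generators has least common multiple of degree at most $6$. Hence
$t_1(J)\leq 6$, and $I=J_{\geq 5}$ is linearly presented.

In the multidegree of a monomial $w$, the module $\Sym_2(J)$ is spanned by the
unordered pairs of generators whose product divides $w$. The relations identify
two such pairs when they share a member. Let $w$ be the product of all the
variables. The only pairs are $\{m_1,m_2\}$ and $\{m_3,m_4\}$, so $\A_2(J)$ is
nonzero in this multidegree. A proper divisor of $w$ admits at most one pair, so
$\A_2(J)$ vanishes in its multidegree. Thus $\A_2(J)$ has a minimal generator of
degree $12$. By Lemma \ref{trunc}(a) so does $\A_2(I)$, whereas $2d=10$.
\end{ex}

\section{More general ideals}

We now consider all ideals that are of linear type on the punctured spectrum. If
$I$ is such an ideal and $\pp\neq\mm$ is a prime containing $I$, then the fiber
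ring of $I_\pp$ is a polynomial ring. So the minimal number of generators of
$I_\pp$ equals its analytic spread, which is at most $\dim S_\pp$. In particular,
\begin{equation}\label{twogen}
 I_\pp\text{ is generated by two elements if }\pp\neq\mm
 \text{ and }\dim S_\pp\leq 2.
\end{equation}
We begin with statement (B).

\begin{thm}\label{thmB}
In the following statements $I$ denotes an ideal that has a linear resolution and
is of linear type on the punctured spectrum.
\begin{itemize}
\item[(a)] If $n\leq 4$, then $\mm\A_e(I)=0$ for every $I$ and every $e$.
\item[(b)] If $n\geq 5$ and $r\geq 1$, then there is an $I$ with
$\mm^r\A_2(I)\neq 0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $I$ be generated in degree $d$. Its minimal resolution $\FF$ has length at
most three. Apply Lemma \ref{tech} to $\TT^e(\FF)$. By \eqref{twogen} and
Proposition \ref{homology}(a), the modules $H_1,H_2,H_3$ have dimension at most
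one. Hence $H^{i+1}_\mm(H_i)=0$ for $1\leq i<n$, and $\A_e(I)=N_n$ is concentrated
in degree $ed$.

(b) Our example will define a local complete intersection, so by Lemma
\ref{trunc}(b) we may assume that $n=5$. Let $d\geq 4r+2$, and let $I$ be the
ideal of maximal minors of a general $d\times(d+2)$ matrix of linear forms.

In the space of matrices of this size, the loci of rank $\leq d-1$ and of rank
$\leq d-2$ have codimensions $3$ and $8$. So $I$ has height three and defines a
curve $C\subset\mathbb P^4$, along which the matrix has rank exactly $d-1$.
Inverting a $(d-1)$-minor shows that $C$ is locally defined by three equations.
Thus $C$ is a local complete intersection. The Eagon--Northcott complex is a
linear resolution $\FF$ of $I$ of length two.

Apply Lemma \ref{tech} to $\TT^2(\FF)$. By Proposition \ref{homology}(a), all
$H_j$ with $j\geq 1$ are supported on $V(I)$, which has dimension two. Hence
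$H^{j+2}_\mm(H_j)=0$ for $j>1$. Put
$\mathcal L=\Lambda^3(\mathcal I_C/\mathcal I_C^2)$. Lemma \ref{tech}(c) and
Proposition \ref{homology}(b) give a surjection
\begin{equation}\label{surj}
 \A_2(I)\longrightarrow H^2_\mm(H_1)_{\geq 2d}
 =\bigoplus_{j\geq 2d}H^1(C,\mathcal L(j)).
\end{equation}
The target is generated in degree $2d$ by Lemma \ref{top}. So it suffices to show
that $\chi(\mathcal L(2d+r))<0$.

The ring $S/I$ is Cohen--Macaulay of dimension two, with $h$-vector
$\big(1,3,\dots,\binom{d+1}{2}\big)$. Hence $C$ has degree
$\delta=\binom{d+2}{3}$, and the Hilbert function of $S/I$ agrees with its Hilbert
polynomial in degrees $\geq d-2$. Evaluating in degree $d-2$ gives
\[
 (d-2)\delta+\chi(\OO_C)=\binom{d+2}{4}=\frac{(d-1)\delta}{4},
 \qquad\text{so}\qquad \chi(\OO_C)=\frac{(7-3d)\delta}{4}.
\]
By adjunction $\mathcal L\cong\omega_C^{-1}(-5)$, and
$\deg\omega_C=-2\chi(\OO_C)$. The Riemann--Roch theorem now yields
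\[
 \chi(\mathcal L(2d+r))=3\chi(\OO_C)+(2d+r-5)\delta=\frac{(4r+1-d)\delta}{4}<0.
 \qedhere
\]
\end{proof}

The smallest instance above is a general $6\times 8$ matrix of linear forms in five
variables. We turn to statement (A). It is false for every $n\geq 4$ by Theorem
\ref{primary}(c) with $p=1$. The next theorem settles the remaining values of $n$,
and shows that assuming $I$ to be saturated, or even prime, does not repair the
statement.

\begin{thm}\label{thmA}
In the following statements $I$ denotes an ideal that is generated in one degree
$d$, linearly presented, and of linear type on the punctured spectrum.
\begin{itemize}
\item[(a)] If $n\leq 3$, then every $I$ is of fiber type.
\item[(b)] Let $n=4$ and $r\geq 1$. There is an $I$ that is the saturated ideal of
a curve $C\subset\mathbb P^3$, and for which $\A_2(I)$ is nonzero and generated in
degree $2d+r$. In characteristic zero, $C$ can be taken smooth and irreducible.
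\end{itemize}
\end{thm}

\begin{proof}
(a) For $n\leq 2$ the ideal has a linear resolution, and Theorem \ref{thmB}(a)
together with Lemma \ref{tech}(a), as applied in its proof, shows that $\A_e(I)$
is concentrated in degree $ed$. Let $n=3$ and $e\geq 2$. After dividing $I$ by the
greatest common divisor of its generators, we may assume that $\dim S/I\leq 1$.
Let $0\to F_2\to F_1\to F_0$ be the minimal resolution of $I$, and let $\FF'$ be
its linear part $F_1\to F_0$. Apply Lemma \ref{tech} to $\TT^e(\FF')$. Since
$n=3$, the hypothesis of part (c) holds for $i=1,2$.

Let $\pp\neq\mm$ be a homogeneous prime. By \eqref{twogen}, the minimal resolution
$\GG$ of $I_\pp$ has length at most one and $\TT(\GG)$ is acyclic, as in the proof
of Proposition \ref{homology}(a). The complex $\FF'_\pp$ is the direct sum of
$\GG$, of trivial complexes in positions $(1,0)$, and of $(F_2)_\pp$ placed in
position one. Therefore multiplication by the cycles $\partial F_2$ gives a map
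\[
 F_2\otimes\Sym_{e-1}(I)\longrightarrow H_1
\]
that is an isomorphism at $\pp$. Since $\A_{e-1}(I)$ has finite length, we obtain
\[
 H^2_\mm(H_1)\cong F_2\otimes H^2_\mm(I^{e-1})\cong F_2\otimes H^1_\mm(S/I^{e-1}).
\]
By Lemma \ref{top}, both $H^2_\mm(H_1)_{\geq ed}$ and $H^3_\mm(H_2)_{\geq ed}$ are
generated in degree $ed$. Hence so are $N_1/N_2$, $N_2/N_3$ and $N_3$, and
therefore so is $N_1=\A_e(I)$.

(b) Put $j=r+1$ and $\nu=\binom{j+3}{3}$. The $\nu$ monomials of degree $j$ define
a vector bundle $\mathcal E$ of rank $\nu-1$ on $\mathbb P^3$ by
\[
 0\longrightarrow\OO(-j-1)\longrightarrow\OO(-1)^\nu\longrightarrow\mathcal E
 \longrightarrow 0.
\]
The dual $\mathcal E^*$ is globally generated, because $\mm^j$ is linearly
presented. By a dimension count, a general map $\mathcal E\to\OO^\nu$ drops rank in
codimension at least two. It nowhere drops rank by two, as that condition has
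codimension six. By the Hilbert--Burch theorem its cokernel is $\mathcal I_C(d)$,
where $d=\nu-j-1\geq 7$ and $C$ is locally defined by a regular sequence of length
two. Since $H^1(\mathcal E(k))=0$ for all $k$, the saturated ideal $I$ of $C$ has
the minimal resolution
\[
 \FF:\quad 0\longrightarrow S(-d-j-1)\longrightarrow S(-d-1)^\nu
 \longrightarrow S(-d)^\nu.
\]
The entries of the first map generate $\mm^j$. In particular $C$ is nonempty, and
$I$ satisfies the hypotheses of the theorem.

In characteristic zero, $C$ is smooth by the Bertini--Kleiman theorem \cite{Kl}.
The space $H^1(\mathcal I_C)$ is dual to $(S/\mm^j)_{d+j-3}=0$, so $C$ is
connected, and hence irreducible.

The complex $\TT^2(\FF)$ has length four. By Proposition \ref{homology}(a) its
higher homology has finite length. By the acyclicity lemma it is a resolution of
$\Sym_2(I)$. Its last map $\Gamma^2F_2\to F_1\otimes F_2$ has source
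$S(-2d-2j-2)$, and its entries generate $\mm^j$. Local duality gives
\[
 \A_2(I)=H^0_\mm(\Sym_2(I))\cong\Hom_K(S/\mm^j,K)(-2d-2j+2).
\]
The socle of $S/\mm^j$ lies in degree $j-1$. So $\A_2(I)$ is nonzero and is
generated in degree $(2d+2j-2)-(j-1)=2d+r$.
\end{proof}

\begin{rem}
The positive statements, namely parts (a) of Theorems \ref{primary}, \ref{thmB} and
\ref{thmA}, also hold over finite fields. Their hypotheses and conclusions are
unchanged by extending the field.
\end{rem}

Our counterexamples to (A) can have any prescribed number of linear steps, but we
have found none with a linear resolution. So one weaker form of Conjecture
\ref{conj} is left open. It has a positive answer for $n\leq 4$, by the proof of
Theorem \ref{thmB}(a).

\begin{quest}
Suppose that $I$ has a linear resolution and is of linear type on the punctured
spectrum. Must $I$ be of fiber type?
\end{quest}

\end{document}
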